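\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the nonlocal parabolic H\"older estimate]
{A short proof of the H\"older estimate for nonlocal parabolic equations, uniform in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chang-Lara and D\'avila that solutions of
fully nonlinear nonlocal parabolic equations are H\"older continuous, with constants that stay
bounded as the order tends to two. The nonlocal ABP estimate is replaced by a double count at a
single scale. The parabolic covering theorem and the induction on level sets are replaced by one
contact argument, Vitali's lemma and one integration.
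\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, $\Lambda\ge1$ and $0<\sigma_0<\sigma<2$. A constant is \emph{universal} if it depends
only on $n,\Lambda,\sigma_0$. The letters $c,C$ denote positive universal constants. Put
\[
d\mu(h)=\frac{(2-\sigma)\,dh}{|h|^{n+\sigma}},\qquad
\delta v(x;h)=\frac{v(x+h)+v(x-h)}2-v(x),\qquad
\omega(x)=\frac1{1+|x|^{n+\sigma}}.
\]
The extremal operators, which act in the space variable, are
\[
\M^-v(x)=\int_{\R^n}\bigl(\Lambda^{-1}(\delta v)_+-\Lambda(\delta v)_-\bigr)\,d\mu,
\qquad \M^+v=-\M^-(-v).
\]
We write $Q_r(x,t)=B_r(x)\times(t-r^\sigma,t]$, $Q_r=Q_r(0,0)$, and
\[
[u]_{\alpha;D}=\sup_{(x,t)\ne(y,s)\in D}
\frac{|u(x,t)-u(y,s)|}{(|x-y|+|t-s|^{1/\sigma})^\alpha}.
\]
Our goal is the main theorem of \cite{CD} (Theorem 5.1 there).

\begin{theorem}\label{holder}
Let $u:\R^n\times(-1,0]\to\R$ be continuous in $B_2\times(-1,0]$ and satisfy there, in the
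viscosity sense and for some $C_0\ge0$,
\begin{equation}\label{eq}
u_t-\M^-u\ge-C_0,\qquad u_t-\M^+u\le C_0 .
\end{equation}
Then, for universal $\alpha\in(0,1)$ and $C$,
\[
[u]_{\alpha;B_{1/2}\times(-1/2,0]}\le
C\Bigl(\sup_{B_2\times(-1,0]}|u|+\sup_{-1<t\le0}\|u(\cdot,t)\|_{L^1(\omega)}+C_0\Bigr).
\]
\end{theorem}

As usual, the difficulty lies in the weak Harnack inequality. Let
\[
D^-=B_{1/2}\times(-1,-\tfrac12),\qquad D^+=B_{1/2}\times(-\tfrac14,0].
\]

\begin{theorem}\label{harnack}
Let $u\ge0$ in $\R^n\times(-1,0]$, and let $u$ be continuous and satisfy $u_t-\M^-u\ge-C_0$ in
$Q_1$. Then, for universal $\eps>0$ and $C$,
\[
\Bigl(\int_{D^-}u^\eps\Bigr)^{1/\eps}\le C\Bigl(\inf_{D^+}u+C_0\Bigr).
\]
\end{theorem}

Sections \ref{conv}--\ref{sec:holder} prove both theorems. For completeness,
Section \ref{sec:grad} deduces the $C^{1,\alpha}$ estimate for translation invariant equations.

\subsection*{Previous proofs}
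The second order result is due to Krylov and Safonov \cite{KS}; see L.~Wang \cite{LW} for viscosity
solutions. Caffarelli and Silvestre \cite{CS} proved the nonlocal elliptic estimate uniformly as
$\sigma\to2$. Silvestre \cite{Si} found a short parabolic argument whose constants blow up as
$\sigma\to2$. The recent estimates in \cite{KSS} are likewise not uniform in this limit.

The first uniform parabolic proof \cite{CD} uses a parabolic convex envelope and its Legendre
transform, a stopping-time cover of the contact set, a special barrier, and a Calder\'on--Zygmund
decomposition with stacks of boxes. It was extended to equations with drift in \cite{CD2}.
The simplest uniform proof known to me is that of Schwab and Silvestre \cite{SS}. They remove the
convex envelope and proceed through a growth lemma, a special barrier, and a ``crawling ink spots''
theorem for time-shifted cylinders, iterated over level sets. Their result covers far more general
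kernels, which I do not treat.

For second order equations, Mooney \cite{Mo} and Sen \cite{Sen} gave proofs without coverings.
These apply the area formula on contact sets, which may be null for nonlocal equations. The duality
method explained in \cite{LMM} also concerns second order equations.

\subsection*{What is new}
The theorems are known. The contribution is a simpler argument for each of the two hard steps.

\begin{enumerate}
\item \emph{The measure estimate} (Lemma \ref{measure}) follows from the theorems of Fubini and
Chebyshev. Since $(2-\sigma)\rho^{1-\sigma}d\rho$ is a probability measure on $(0,1)$, a
\emph{single} radius $\rho$ is good for half of all the touching paraboloids. We count one set in
two ways at that radius, and $\rho$ cancels. This needs no convex envelope, Jacobian, subdivision
into cubes or covering lemma.
\item \emph{The passage to $L^\eps$} rests on Lemma \ref{layer}: each point of $\{u>a\}$ is the
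center of a cylinder in which the layer $\{a/N<u\le Na\}$ has a fixed density. The ordinary Vitali
lemma and an integration in $a$ then finish the proof. This needs no stacks, ink spots, dyadic
decomposition or induction.
\end{enumerate}

No result on differential or integral equations is quoted. Beyond basic integration theory, we use
only Vitali's $5r$-lemma and the a.e.\ differentiability of monotone functions.

Several ingredients are borrowed. Paraboloids indexed by their vertices come from Cabr\'e \cite{Ca}
and Savin \cite{Sa}, and are used in \cite{SS}. One-sided Lipschitz bounds in time for envelopes
appear in \cite{CD,SS}, and the nonlocal gain is integrated in time in \cite{Si}. A good radius,
depending on the contact point, appears in \cite{CS}. The profile $(1-|x|^2)_+^2$ is classical in
Krylov--Safonov theory. Y.~Wang \cite{YW} combined forward paraboloids with Vitali's lemma for
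second order equations. The final absorption is the one used with good-$\lambda$ inequalities.
Sections \ref{sec:holder} and \ref{sec:grad} follow the standard arguments of \cite{CS,CD}.

\section{Conventions}\label{conv}

Solutions are continuous, in the usual topology, where the equation is posed, and belong to
$L^1(\omega)$ at each time. A smooth $\psi$ \emph{touches $u$ from below} at $z=(x,t)$ if
$\psi(z)=u(z)$ and $\psi\le u$ in some $Q_r(z)$. The viscosity inequality $u_t-\M^-u\ge-C_0$ then
says that $\psi_t(z)\ge\M^-v_r(x)-C_0$, where $v_r=\psi(\cdot,t)$ in $B_r(x)$ and $v_r=u(\cdot,t)$
elsewhere. As $r\downarrow0$, the $\mu$-integrable functions $\delta v_r(x;\cdot)$ increase to
$\delta u(z;\cdot)$. By monotone convergence, $\delta u(z;\cdot)\in L^1(\mu)$ and
\begin{equation}\label{touch}
\psi_t(z)\ge\M^-u(z)-C_0 .
\end{equation}
Conversely, \eqref{touch} implies the viscosity inequality, so we may use it as the definition.
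In \cite{CD} only strictly touching quadratic polynomials are used as tests. This also yields
\eqref{touch}: replace $\psi(x',t')$ by
\[
\psi(z)+\nabla\psi(z)\cdot(x'-x)-k|x'-x|^2+(\psi_t(z)+1/k)(t'-t)
\]
with $k$ large, let $r\downarrow0$, and then let $k\to\infty$.

A \emph{supersolution} satisfies \eqref{touch} with $C_0=0$. Supersolutions are preserved by
translations, by positive multiples, and by the scaling $u(rx,r^\sigma t)$.

We record two estimates. The function $p\mapsto\Lambda^{-1}p_+-\Lambda p_-$ has slopes in
$[\Lambda^{-1},\Lambda]$, and $\int\min(|h|^2,1)\,d\mu=2|\partial B_1|/\sigma\le C$. Hence, for a
function $G\ge0$ and a number $b\ge0$,
\begin{equation}\label{lower}
\delta v(x;h)\ge G(h)-b\min(|h|^2,1)\ \text{ for all }h
\quad\Longrightarrow\quad \M^-v(x)\ge\Lambda^{-1}\!\int G\,d\mu-Cb .
\end{equation}
The bound on the slopes also shows that, if $v=w$ in $B_2$ and $x\in B_1$, then
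\begin{equation}\label{tail}
|\M^\pm v(x)-\M^\pm w(x)|\le C\int_{|y|\ge2}\frac{|v(y)-w(y)|}{|y|^{n+\sigma}}\,dy
\end{equation}
whenever $\delta v(x;\cdot)\in L^1(\mu)$.

\section{The measure estimate}

\begin{lemma}\label{measure}
There are universal $M$ and $c$ with the following property. If $u$ is a supersolution in $Q_r(z)$,
nonnegative in the whole space, and $u(z)\le a$ with $a>0$, then
\[
|\{u\le Ma\}\cap Q_r(z)|\ge c\,r^{n+\sigma}.
\]
\end{lemma}

\begin{proof}
By scaling, take $z=(0,0)$, $r=4$ and $a=1$. For $y\in B_1$ and $-1\le t\le0$ let
\[
m(y,t)=\min\Bigl\{4,\ \inf_{x\in\R^n}\bigl(u(x,t)+|x-y|^2\bigr)\Bigr\}.
\]
Only points with $|x|\le3$ matter, so $m$ is continuous. Also $m\ge0$ and $m(y,0)\le2$. Where
$m<4$, the infimum is attained at a point $X=X(y,t)\in B_3$. We take the lexicographically first
such point, so that $X$ is a Borel function. Define
\[
g(x)=g_{y,t}(x)=u(x,t)+|x-y|^2-m(y,t)\ge0,\qquad
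E(y,t)=\int_{B_1}g(X+h)\,d\mu(h).
\]

\emph{Step 1: $E$ is bounded on average.}
Since $g(X)=0$,
\[
\delta u(X,t;h)=\tfrac12\bigl(g(X+h)+g(X-h)\bigr)-|h|^2 .
\]
We use this for $|h|<1$, and $\delta u(X,t;h)\ge-u(X,t)\ge-4$ for $|h|\ge1$. Then \eqref{lower}
gives $\M^-u(X,t)\ge\Lambda^{-1}E(y,t)-A$ with a universal $A\ge1$.

Suppose that $t>-1$, $m(y,t)<4$, and $m(y,t')\ge m(y,t)+b(t'-t)$ for all $t'<t$ near $t$. Then
$(x,t')\mapsto m(y,t)+b(t'-t)-|x-y|^2$ touches $u$ from below at $(X,t)$. By \eqref{touch},
\begin{equation}\label{slope}
b+A\ge\Lambda^{-1}E(y,t)\ge0 .
\end{equation}

It follows that $m(y,t)+At$ is nondecreasing in $t$. Otherwise there would be $b<-A$ and $t_1<t_2$
such that $m(y,t)-bt$ attains its minimum over $[t_1,t_2]$ at some $t>t_1$. There
$m(y,t)<m(y,t_1)\le4$, and \eqref{slope} gives a contradiction.

In particular, $m\le3$ on $\Omega=B_1\times(-1/A,0)$. For each $y$, the derivative $\partial_tm$
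exists for a.e.\ $t\in(-1/A,0)$, and there \eqref{slope} holds for every $b>\partial_tm$. The
integral of the derivative of a nondecreasing function is at most its increment, so
\[
\int_{-1/A}^0E(y,t)\,dt\le\Lambda\int_{-1/A}^0(\partial_tm+A)\,dt\le3\Lambda .
\]
Thus the mean of $E$ over $\Omega$ is at most $A_1=3\Lambda A$.

\emph{Step 2: one good radius.}
For $0<\rho<1$ put $E_\rho(y,t)=\rho^{-n-2}\int_{B_\rho(X)}g$. By Fubini's theorem,
\[
\int_0^1E_\rho\,(2-\sigma)\rho^{1-\sigma}\,d\rho
=(2-\sigma)\int_{B_1}g(X+h)\int_{|h|}^1\frac{d\rho}{\rho^{n+\sigma+1}}\,dh\le E .
\]
The measure $(2-\sigma)\rho^{1-\sigma}d\rho$ has mass one on $(0,1)$. So we can fix a $\rho$ for
which the mean of $E_\rho$ over $\Omega$ is at most $A_1$. By Chebyshev's inequality, the set
$\Omega'=\Omega\cap\{E_\rho\le2A_1\}$ has measure at least $|\Omega|/2$.

\emph{Step 3: a double count.}
Consider
\[
S=\bigl\{(x,y,t):\ (y,t)\in\Omega',\ \ |x-X(y,t)|<\rho/2,\ \ u(x,t)\le M\bigr\}.
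\]
Let $(y,t)\in\Omega'$. Then $u(\cdot,t)\le g+3$, and the mean of $g$ over $B_{\rho/2}(X)$ is at most
$C\rho^2\le C$. For a large universal $M$, therefore, $u(\cdot,t)\le M$ on at least half of that
ball. Hence
\[
|S|\ge c\rho^n .
\]

Now fix a smooth radial $\zeta$ supported in $B_{\rho/2}$, with $\int\zeta=1$ and
$|\nabla\zeta|\le C\rho^{-n-1}$. Convolve the definition of $g$ with $\nabla\zeta$. For
$(x,y,t)\in S$ this gives
\[
\bigl|(u(\cdot,t)*\nabla\zeta)(x)+2(x-y)\bigr|=|(g*\nabla\zeta)(x)|
\le C\rho^{-n-1}\int_{B_\rho(X)}g\le C\rho .
\]
So $y$ lies in a ball of radius $C\rho$ whose center depends only on $(x,t)$. Since $(x,t)\in Q_4$,
\[
|S|\le C\rho^n\,|\{u\le M\}\cap Q_4| .
\]
Comparing the two bounds on $|S|$ proves the lemma.
\end{proof}

\section{The weak Harnack inequality}

\begin{lemma}\label{bump}
The function $\varphi(x)=(1-|x|^2)_+^2$ satisfies $\M^-\varphi(x)\ge c_1-C_1(1-|x|^2)$ in $B_1$,
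with universal $c_1,C_1>0$.
\end{lemma}

\begin{proof}
Put $d=1-|x|^2$, $p=d-|h|^2$ and $b=|x\cdot h|$. Then
\[
\delta\varphi(x;h)=G+(p_+^2-d^2),\qquad
G=\tfrac12(p+2b)_+^2+\tfrac12(p-2b)_+^2-p_+^2 .
\]
Here $p_+^2-d^2\ge-2d\min(|h|^2,1)$, and $G\ge0$ by convexity. By \eqref{lower},
$\M^-\varphi(x)\ge\Lambda^{-1}\int G\,d\mu-Cd$. If $|x|<1/2$, then $d>3/4$ and it suffices to take
$C_1$ large.

Let $|x|\ge1/2$. We have $\partial_pG=(p+2b)_++(p-2b)_+-2p_+\ge0$, and $G=b^2/2$ at $p=-b$. So
$G\ge b^2/2$ whenever $|h|^2\le b$. Let $\Gamma$ be the set of $h\in B_{1/4}$ that make an angle at
most $\pi/3$ with $x$. On $\Gamma$ we have $b\ge|h|/4\ge|h|^2$. Hence
\[
\int G\,d\mu\ge\frac1{32}\int_\Gamma|h|^2\,d\mu=c(n)\,4^{\sigma-2}\ge\frac{c(n)}{16}. \qedhere
\]
\end{proof}

For $z=(y,s)$ let $Z_r(z)=B_{2r}(y)\times(s-r^\sigma,s+r^\sigma)$, a cylinder centered at $z$.

\begin{lemma}\label{layer}
There are universal $N>1$, $q>0$ and $c$ with the following property. Let $u>0$ in
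$\R^n\times(-1,0]$ be a supersolution in $Q_1$, with $u(x_0,t_0)<1$ for some $(x_0,t_0)\in D^+$.
If $a\ge1$, $z=(y,s)\in D^-$ and $u(z)>a$, then for some $0<r\le a^{-1/q}$,
\[
|\{a/N<u\le Na\}\cap Q_1\cap Z_r(z)|\ge c\,|Z_r(z)| .
\]
\end{lemma}

\begin{proof}
We grow a bump from $z$ towards $(x_0,t_0)$. For $s<t\le t_0$ let
\[
R(t)=\Bigl(\frac{t-s}{t_0-s}\Bigr)^{1/\sigma},\qquad
\xi(x,t)=2\Bigl(\frac{x-y}{R(t)}-(x_0-y)\Bigr),\qquad
\psi=\min\{a,R^{-q}\}\,\varphi(\xi),
\]
with $q$ to be chosen. The support of $\psi(\cdot,t)$ is the closed ball of radius $R/2$ about
$y+R(x_0-y)$. It lies in $B_{3R/2}(y)$ and in a fixed compact subset of $B_1$.

For $t$ near $s$ we have $\psi<u$, because $\psi\le a<u(z)$ and $u$ is continuous and positive.
On the other hand, $\psi(x_0,t_0)=1>u(x_0,t_0)$. So there is a first contact point
$z_1=(x_1,t_1)$:
\[
\psi\le u\ \text{ in }\R^n\times(s,t_1],\qquad \psi(z_1)=u(z_1)>0 .
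\]
Put $r=R(t_1)$, $H=\min\{a,r^{-q}\}$ and $d=1-|\xi(z_1)|^2\in(0,1]$. Let $\chi=1$ if $r^{-q}<a$,
and $\chi=0$ otherwise. In a small backward cylinder at $z_1$, the function $\psi$ agrees with the
smooth function $R^{-q}\varphi(\xi)$ if $\chi=1$, and with $a\varphi(\xi)$ if $\chi=0$.

We have $R'/R=\theta R^{-\sigma}$, where $\theta=1/(\sigma(t_0-s))\in[1/2,4/\sigma_0]$. At $z_1$,
$|\xi_t|\le3\theta r^{-\sigma}$ and $|\nabla\varphi(\xi)|\le4d$. By \eqref{touch} and
Lemma \ref{bump},
\[
Hr^{-\sigma}\theta\,(12d-qd^2\chi)\ \ge\ \psi_t(z_1)\ \ge\ \M^-u(z_1)\ \ge\ \M^-\psi(z_1)
\ \ge\ Hr^{-\sigma}2^\sigma(c_1-C_1d).
\]
With $C_2=4C_1+48/\sigma_0$, this gives
\[
c_1+\tfrac12qd^2\chi\le C_2d .
\]
First, $d\ge\eta:=c_1/C_2$. Second, the choice $q=2C_2/\eta$ forces $\chi=0$. Therefore
$r\le a^{-1/q}$, $\psi=a\varphi(\xi)$ up to time $t_1$, and $|\xi(z_1)|\le1-\eta/2$.

For small $\kappa>0$, the points of $Q_{\kappa r}(z_1)$ satisfy
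\[
1-4\kappa^{\sigma_0}\le\frac{t-s}{t_1-s}=\Bigl(\frac Rr\Bigr)^\sigma\le1,\qquad
|\xi-\xi(z_1)|\le2\kappa\,\frac rR+3\Bigl(\frac rR-1\Bigr).
\]
Fix a universal $\kappa$ so small that the last quantity is at most $\eta/4$. In
$Q_{\kappa r}(z_1)$ we then have $|\xi|\le1-\eta/4$, and so
\[
u\ge\psi\ge a\eta^2/16 .
\]
In particular, this cylinder lies in the support of $\psi$, and hence in $Q_1\cap Z_r(z)$. Since
$u(z_1)\le a$, Lemma \ref{measure} gives $u\le Ma$ on a subset of it of measure at least
$c(\kappa r)^{n+\sigma}$. Take $N=\max\{M,17/\eta^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
For $z_0\in D^+$ and $\beta>0$, the function
\[
\frac{u+C_0(t+1)+\beta}{u(z_0)+C_0+2\beta}
\]
satisfies the hypotheses of Lemma \ref{layer}. So it suffices to prove $\int_{D^-}u^\eps\le C$ for
$u$ as in that lemma. Let $F(a)=|\{u>a\}\cap D^-|$.

The cylinders $Z_r(z)$ are the balls of the metric
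$\max\{(|x-y|/2)^{\sigma/2},|t-s|^{1/2}\}$. Multiplying the metric radius by $5$ multiplies the
volume by $5^{2+2n/\sigma}\le C$. Let $a\ge1$. By Vitali's lemma, among the cylinders given by
Lemma \ref{layer} there are disjoint ones $Z^j$ such that
\[
F(a)\le C\sum_j|Z^j|\le C\,\Bigl|\{a/N<u\le Na\}\cap Q_1\cap\bigcup_jZ^j\Bigr| .
\]
Each of them is centered in $D^-$ and has $r\le a^{-1/q}$. So
$|\bigcup_jZ^j\setminus D^-|\le Ca^{-\gamma}$, where $\gamma=\min(1,\sigma_0)/q$. Thus
\begin{equation}\label{dist}
F(a)\le C_3\bigl(F(a/N)-F(Na)\bigr)+C_3\min(1,a^{-\gamma}).
\end{equation}
Taking $C_3\ge|D^-|$ makes this true for $0<a<1$ as well.

For $0<\eps\le\gamma/2$ let
\[
J(\ell)=\int_0^\ell\eps a^{\eps-1}F(a)\,da=\int_{D^-}\min(u,\ell)^\eps ,
\]
which is finite and nondecreasing in $\ell$. Multiply \eqref{dist} by $\eps a^{\eps-1}$ and
integrate over $(0,\ell)$:
\[
J(\ell)\le C_3\bigl(N^\eps J(\ell/N)-N^{-\eps}J(N\ell)\bigr)+2C_3
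\le C_3(N^\eps-N^{-\eps})J(\ell)+2C_3 .
\]
Choose $\eps$ so that $C_3(N^\eps-N^{-\eps})\le1/2$. Then $J(\ell)\le4C_3$, and we let
$\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{holder}}\label{sec:holder}

By Theorem \ref{harnack} there is a universal $\nu\in(0,1)$ such that, for $w\ge0$,
\begin{equation}\label{growth}
w_t-\M^-w\ge-2\nu\ \text{ in }Q_1,\quad |\{w\ge\tfrac12\}\cap D^-|\ge\tfrac12|D^-|
\quad\Longrightarrow\quad w\ge\nu\ \text{ in }D^+ .
\end{equation}
Let $\lambda=\frac12\,4^{-1/\sigma_0}$, so that $Q_{2\lambda}\subset D^+$. With $C$ as in
\eqref{tail}, choose $0<\alpha<\min(1,\sigma_0)$ so small that
\begin{equation}\label{alpha}
\lambda^\alpha\ge1-\nu,\qquad
C\int_{|x|\ge2}\frac{(|x|/\lambda)^\alpha-1}{|x|^{n+\sigma_0}}\,dx\le\nu .
\end{equation}
This is possible by dominated convergence.

Let $T$ be the sum in parentheses in Theorem \ref{holder}; we may assume $0<T<\infty$. Fix
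$z_0=(x_0,t_0)\in B_{1/2}\times(-1/2,0]$ and set
\[
v(x,t)=\frac{(u\mathbf 1_{B_2})(x_0+\lambda x,\ t_0+\lambda^\sigma t)}{C_4T}.
\]
For a large universal $C_4$ we have $|v|\le1/2$ in $\R^n\times(-1,0]$, and by \eqref{tail}, $v$
satisfies \eqref{eq} in $Q_1$ with $\nu$ in place of $C_0$.

We construct nested closed intervals $I_k$ of length $\lambda^{\alpha k}$ with
$v(Q_{\lambda^k})\subset I_k$. Start with $I_0=[-1/2,1/2]$. Given $I_0,\dots,I_k$, put
\[
\rho=\lambda^k/2,\qquad w(x,t)=\lambda^{-\alpha k}\bigl(v(\rho x,\rho^\sigma t)-\min I_k\bigr).
\]
Then $0\le w\le1$ in $B_2\times(-1,0]$. Since $\alpha<\sigma$, the function $w$ satisfies
\eqref{eq} in $Q_1$ with constant $\nu$. For $|x|\ge2$ and $-1<t\le0$, let $j<k$ be the integer
with $\lambda^{j+1}\le\rho|x|<\lambda^j$. The value $v(\rho x,\rho^\sigma t)$ lies in
$I_{\max(j,0)}$, which contains $I_k$. Hence
\[
\operatorname{dist}(w(x,t),[0,1])\le\lambda^{\alpha(j-k)}-1\le(|x|/\lambda)^\alpha-1 .
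\]
All these properties also hold for $1-w$, so we may assume that $w\ge1/2$ on at least half of
$D^-$. By \eqref{tail} and \eqref{alpha}, the function $w_+$ satisfies the hypotheses of
\eqref{growth}. Therefore $w(Q_{2\lambda})\subset[\nu,1]\subset[1-\lambda^\alpha,1]$. Scaling the
last interval back gives $I_{k+1}$.

We have shown that $|u-u(z_0)|\le C_4T\lambda^{\alpha k}$ in $Q_{\lambda^{k+1}}(z_0)$ for all
$k\ge0$. Given two points of $B_{1/2}\times(-1/2,0]$, take the later one as $z_0$. If the other
lies in $Q_\lambda(z_0)$, use the largest admissible $k$. If not, use $|u|\le T$. This proves the
theorem. \qed

\section{The gradient estimate}\label{sec:grad}

Let $I$ be an inf-sup or sup-inf of a family of operators $v\mapsto\int\delta v(x;h)K(h)\,dh$,
whose kernels are even and satisfy $\Lambda^{-1}d\mu\le K\,dh\le\Lambda\,d\mu$.

\begin{theorem}\label{gradient}
There are universal $\rho_0,\alpha>0$ with the following property. Let $u$ be a viscosity solution
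of $u_t-Iu=f(t)$ in $B_2\times(-1,0]$, where $f\in C([-1,0])$ and $t\mapsto u(\cdot,t)$ is left
continuous in $L^1(\omega)$. Assume that one of the following holds for all kernels of the family
and all $|e|\le\rho_0/2$.
\begin{enumerate}
\item[(i)] $\int_{|h|\ge\rho_0}|K(h)-K(h-e)|\,dh\le\Lambda_1|e|$, and $|u|\le T$ in
$\R^n\times(-1,0]$.
\item[(ii)] $|K(h)-K(h-e)|\le\Lambda_1|e|\,\omega(h)$ for $|h|\ge\rho_0$, $|u|\le T$ in
$B_2\times(-1,0]$, and $\sup_t\|u(\cdot,t)\|_{L^1(\omega)}\le T$.
\end{enumerate}
Then $\sup_D|\nabla u|+[\nabla u]_{\alpha;D}\le C(n,\Lambda,\sigma_0,\Lambda_1)\,T$, where
$D=B_{1/2}\times(-1/2,0]$.
\end{theorem}

\begin{proof}
Normalize $T=1$, and allow constants to depend on $\Lambda_1$. Take $\lambda$ and $\alpha$ from
Section \ref{sec:holder}, decreasing $\alpha$ so that $1/\alpha$ is not an integer. Put
$k_0=\lceil1/\alpha\rceil$, $R_k=\lambda(\lambda/8)^k$ and $\rho_0=R_{k_0}/4$. Write
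$w_e(x,t)=u(x+e,t)-u(x,t)$, and let $|e|\le\rho_0/2$.

\emph{Step 1: the inequality for $w_e$.}
Since $\M^-\le I\le\M^+$, Section \ref{conv} shows that $\delta u\in L^1(\mu)$ at any point where
$u$ is touched from either side, and that $\delta v_r\to\delta u$ in $L^1(\mu)$ there. So the
viscosity inequalities hold with $Iu$ evaluated pointwise.

Let $\psi$ touch $w_e$ from above at $z=(x,t)\in Q_1$. Adding $|\cdot-z|^2$, we may assume that the
contact is strict on the closure of some $Q_r(z)$. For $z'=(x',t')$ and $z''=(x'',t'')$ in that
closure, maximize
\[
u(x'+e,t')-u(z'')-\psi(z')-j|z'-z''|^2 .
\]
The maximizers tend to $(z,z)$ as $j\to\infty$. For large $j$, the function $u$ is touched from
above at $(x'+e,t')$ and from below at $z''$. Subtracting the two inequalities gives
\[
\psi_t(z')\le\sup_K\int\Delta_jK\,dh+f(t')-f(t''),\qquad
\Delta_j(h)=\delta u(x'+e,t';h)-\delta u(z'';h).
\]
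Shifting both maximizers by $\pm h$ shows that $\Delta_j(h)\le\delta\psi(z';h)\le C_\psi|h|^2$ for
$|h|<r/2$. Outside any ball about $h=0$, we have $\Delta_j\to\delta w_e(z;\cdot)$ in $L^1(\mu)$.
This follows from the continuity of translations and from left continuity in time, as
$t',t''\le t$. Hence, for all small $\tau>0$,
\begin{equation}\label{diff}
\psi_t(z)\le C_\psi\tau^{2-\sigma}+\sup_K\int_{|h|>\tau}\delta w_e(z;h)K(h)\,dh .
\end{equation}
The symmetric statement holds for contact from below.

\emph{Step 2: cutting off.}
Fix $z_0=(x_0,t_0)\in D$ and $R=R_k$ with $0\le k\le k_0$. Let $0\le\zeta\le1$ be a smooth cutoff
supported in $B_R(x_0)$ and equal to $1$ in $B_{R/2}(x_0)$. For $x\in B_{R/4}(x_0)$ put
$\tilde K(y)=(1-\zeta(y))K(y-x)$. For small $\tau$, the contribution of $(1-\zeta)w_e$ to the
integral in \eqref{diff} is
\[
\int w_e(y,t)\tilde K(y)\,dy=\int u(y,t)\bigl(\tilde K(y-e)-\tilde K(y)\bigr)\,dy .
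\]
Since $|e|\le R/8$ and $\rho_0\le R/4$,
\[
|\tilde K(y-e)-\tilde K(y)|\le
\mathbf 1_{\{|y-x|\ge\rho_0\}}|K(y-x-e)-K(y-x)|+C|e|\,\mathbf 1_{B_2}(y).
\]
So under either (i) or (ii), this contribution is at most $C|e|$ in absolute value. Letting
$\tau\downarrow0$, we see that $\zeta w_e$ satisfies \eqref{eq} in $Q_{R/4}(z_0)$ with $C_0=C|e|$.
Theorem \ref{holder}, rescaled by $R/8$, gives
\begin{equation}\label{boot}
[w_e]_{\alpha;Q_{\lambda R/4}(z_0)}\le C\Bigl(\sup_{Q_R(z_0)}|w_e|+|e|\Bigr).
\end{equation}

\emph{Step 3: iteration.}
We claim that $|w_e|\le C|e|^{\min(k\alpha,1)}$ in $Q_{R_k}(z_0)$ for $0\le k\le k_0$. This is
clear for $k=0$. Suppose that it holds for some $k<k_0$, and put $e_*=\min(\rho_0/2,R_{k+1})$.
For $0<|e|<e_*$, \eqref{boot} gives
\[
|w_{2e}-2w_e|=|w_e(\cdot+e,\cdot)-w_e|\le C|e|^{(k+1)\alpha}\quad\text{in }Q_{R_{k+1}}(z_0).
\]
Take $j$ with $e_*\le2^j|e|<2e_*$. Since $(k+1)\alpha\ne1$, in that cylinder
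\[
|w_e|\le2^{-j}|w_{2^je}|+C\sum_{i=0}^{j-1}2^{-i}|2^ie|^{(k+1)\alpha}
\le C|e|^{\min((k+1)\alpha,1)} .
\]
For $|e|\ge e_*$ this bound is trivial. The claim follows.

For $k=k_0$, the claim and \eqref{boot} bound $w_e/|e|$ and its H\"older seminorm in a backward
cylinder of universal size at $z_0$. Letting $e\to0$ along the coordinate directions gives the same
bounds for $\nabla u$. Since $z_0\in D$ is arbitrary, the theorem follows.
\end{proof}

\subsection*{Comparison with the statements in \cite{CD}}
Theorem \ref{holder} has the domains, norms and dependence of constants of Theorem 5.1 in the arXiv
version of \cite{CD}. The two companion statements are deliberately adjusted.

Theorem 4.1 there has no waiting time between $D^-$ and $D^+$. One is needed in the limiting case
of the heat equation. Indeed, the heat kernel started at time $-1/2-d$ exceeds $1$ on a subset of
$D^-$ of measure at least $cd^{1+n/2}$, while its infimum over $B_{1/2}\times[-1/2,0]$ is
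$O(e^{-c/d})$ as $d\to0$.

Theorem 5.2 there is stated up to the initial time, and it pairs the kernel condition in (i) with
the norm in (ii). Theorem \ref{gradient} stays away from the initial time, where the data may be
rough, and pairs each kernel condition with the norm that Step 2 requires.

\end{document}
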